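# Invariant measures of the noisy voter-exclusion process: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all invariant measures of the voter model with symmetric stirring and site-dependent noise, on an arbitrary countable set with arbitrary bounded rates, excluding only an obvious finite conservation law. We also determine the domain of attraction of every extremal invariant measure. No collision hypothesis, Liouville property or symmetry of the voter rates is assumed. This settles a problem posed by Jung in 2003. His conjectured formula is false as stated, but it becomes true after a change in the auxiliary two-particle chain.

## 1. Introduction

### The model

Let $S$ be countable. Fix voter rates $q_v\ge 0$ and stirring rates $q_e\ge0$ on $S\times S$, vanishing on the diagonal, with
$$q_e(x,y)=q_e(y,x),\qquad q:=q_e+q_v,\qquad \sup_x\sum_y q(x,y)<\infty .$$
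In the *voter-exclusion process* on $\{0,1\}^S$, site $x$ copies site $y$ at rate $q_v(x,y)$, and the values at $\{x,y\}$ are exchanged at rate $q_e(x,y)$. The *noisy* process also flips $0\to1$ at rate $\beta(x)$ and $1\to0$ at rate $\delta(x)$, where $\beta,\delta$ are bounded.

We use the following notation.

- $T_t$ is the semigroup of the process without noise, and $\bar q_v(x,y)=q_v(x,y)+q_v(y,x)$.
- The Markov chain with rates $q$ has semigroup $P_t$, kernel $p_t$ and laws $\mathsf P^x$.
- $\mathcal H$ is the set of its harmonic functions $\alpha:S\to[0,1]$, with the product topology. We write $\alpha_\infty(X)=\lim_t\alpha(X_t)$.
- For $f:S\to[0,1]$, $\nu_f$ is the product measure with density $f$.

### Previous results

The pure voter model was classified by Holley and Liggett [7], and pure symmetric exclusion by Liggett and Spitzer; see [9, Chapters V and VIII]. Schwartz [10] treated symmetric exclusion with noise. These proofs use a monotonicity that fails when voting and stirring are combined.

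Jung [8] studied the combined noisy process, assuming that $q$ is irreducible, $\inf_x\sum_yq(x,y)>0$ and $q_v\not\equiv0$. He characterized ergodicity, constructed the limits from $\nu_\alpha$ for $\alpha\in\mathcal H$, and determined when two such limits agree. Let $E_t$ be the two-particle exclusion process with rates $q$. Jung found the extremal invariant measures in four cases:

1. $\int_0^\infty\bar q_v(E_t)\,dt=\infty$ almost surely.
2. $\int_0^\infty q_e(E_t)\,dt<\infty$ almost surely, and two independent chains can avoid each other forever.
3. $q$ is symmetric and $\int_0^\infty\bar q_v(E_t)\,dt<\infty$ almost surely.
4. $\mathcal H$ consists of constants, and two independent chains can avoid each other forever.

He found the domains of attraction in case 1, and when independent chains meet only finitely often. For the general case he conjectured [8, §5] that the extremal measures correspond to those $\alpha$ with $\alpha_\infty\in\{0,1\}$ almost surely on
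$$\hat{\mathcal E}=\Big\{\int_0^\infty\bar q_v(E_t)\,dt=\infty\Big\}.$$

More recently, Astoquillca [1] classified the invariant measures of the nearest-neighbour voter model with stirring on regular graphs. He assumed either almost sure collision, or finitely many collisions and a trivial tail. See [2] for a broadcast model without stirring, and [3] for percolation properties of the invariant measures on $\mathbb Z^d$. To my knowledge the general problem has remained open.

### Results

The **pair chain** $Z_t=(X_t,Y_t)$ on $S^2$ consists of two $q$-chains that move independently, with one exception. At $(x,y)$ with $x\neq y$, the two *stirring* jumps onto the diagonal are replaced by a single jump to $(y,x)$ at rate $q_e(x,y)$. Voter jumps onto the diagonal are allowed, and on the diagonal the coordinates jump independently. Each coordinate is a $q$-chain. Write $\mathsf Q^{x,y}$ for the law and expectation of $Z$, and put
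$$\mathcal E=\{X_t=Y_t\text{ for arbitrarily large }t\},$$
$$\mathcal H^*=\{\alpha\in\mathcal H:\ \alpha_\infty(X)\in\{0,1\}\ \ \mathsf Q^{x,y}\text{-a.s. on }\mathcal E,\text{ for all }x,y\}.$$
If $q$ has no absorbing state, then $\mathcal E=\{\int_0^\infty\bar q_v(Z_t)\,dt=\infty\}$ almost surely, because $\bar q_v$ is the rate of entering the diagonal.

An *isolated stirring class* is a finite $q_e$-connected set $F$ with $|F|\ge2$, such that $q_v(u,\cdot)\equiv0$ and $q_e(u,v)=0$ for all $u\in F$, $v\notin F$. There is no such class under Jung's standing assumptions.

**Theorem 1.** *Suppose there is no isolated stirring class.*

**(a)** *For $\alpha\in\mathcal H$, the limit $\mu_\alpha=\lim_t\nu_\alpha T_t$ exists. It is invariant, has density $\alpha$, and is continuous in $\alpha$.*

**(b)** *Let $\mu$ be any initial law and let $t_n\to\infty$. If the law of $P_{t_n}\eta$ under $\mu$ converges to a law $\gamma$ on $[0,1]^S$, then $\gamma(\mathcal H)=1$ and $\mu T_{t_n}\to\int\mu_\alpha\,\gamma(d\alpha)$.*

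**(c)** *$\mathcal H^*$ is compact, and every invariant measure equals $\int\mu_\alpha\,\gamma(d\alpha)$ for a unique probability measure $\gamma$ on $\mathcal H^*$. The extremal invariant measures are exactly the $\mu_\alpha$ with $\alpha\in\mathcal H^*$.*

**(d)** *For $\alpha\in\mathcal H^*$, we have $\mu T_t\to\mu_\alpha$ if and only if $P_t\eta(x)\to\alpha(x)$ in $\mu$-probability for every $x$.*

The hypothesis is necessary. The number of ones in an isolated stirring class $F$ is conserved. The invariant measures with exactly one $1$ in $F$ therefore form a nonempty compact face, which has an extreme point. Under $\nu_\alpha T_t$, however, this number is binomial, since $\alpha$ is constant on $F$.

For the noisy process, put $\kappa=\beta+\delta$ and $\Lambda=\{\int_0^\infty\kappa(X_t)\,dt<\infty\}$.

**Theorem 2.** *Suppose there is no isolated stirring class on which $\kappa\equiv0$. For $\alpha\in\mathcal H$, the noisy process started from $\nu_\alpha$ converges to a measure $\mu'_\alpha$. Two such limits agree if and only if the corresponding $\alpha_\infty$ agree almost surely on $\Lambda$. The extremal invariant measures are exactly*
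$$\{\mu'_\alpha:\alpha\in\mathcal H^*\}.$$
*For $\alpha\in\mathcal H^*$, the process started from $\mu$ converges to $\mu'_\alpha$ if and only if, for every $x$,*
$$\mathsf E^x\Big[e^{-\int_0^t\kappa(X_s)ds}\big(\eta(X_t)-\alpha(X_t)\big)\Big]\to0\quad\text{in }\mu\text{-probability}.$$

Thus Jung's conjecture holds with $Z$ in place of $E$. The replacement is needed.

**Theorem 3.** *Take $\beta=\delta=0$.*

**(a)** *There are rates satisfying Jung's standing assumptions for which $\hat{\mathcal E}$ is null from every initial state, but $\mu_{1/2}$ is not extremal. Hence the conjecture of [8, §5] is false as stated.*

**(b)** *Under those assumptions, the conjecture is true if $\mathcal H$ consists of constants. Either $\hat{\mathcal E}$ is almost sure and the extremal measures are the two consensus states, or $\hat{\mathcal E}$ is null and they are the $\mu_\rho$, $0\le\rho\le1$.*

Under Jung's assumptions, the existence of the limits and the criterion for their equality are in [8]. The general convergence theorem, classification and domains of attraction are new, as is the counterexample.

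The main difficulty is that two dual particles may swap infinitely often without coalescing. Proposition 7 shows that an atom of the Poisson boundary carries either one dual lineage or arbitrarily many. Proposition 10 combines this with negative correlation to show that late swaps have a uniformly negligible effect.

## 2. Preliminaries

### Duality

Place independent Poisson voter marks on ordered pairs at rates $q_v$, and stirring marks on unordered pairs at rates $q_e$. The *dual path* $X^x$ starts at $x$. It jumps from $u$ to $v$ at each voter mark on $(u,v)$ and each stirring mark on $\{u,v\}$. It is a $q$-chain. We write $\mathbb P,\mathbb E$ for probability and expectation over the marks.

Two dual paths *coalesce* when they meet, and *swap* when they exchange two distinct positions. In either case we say that they *interact*. Let $\tau_{xy}$ be the coalescence time of $X^x$ and $X^y$, and set
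$$h(x,y)=\mathbb P(\tau_{xy}<\infty).$$
In particular $h(x,x)=1$. Up to time $\tau_{xy}$, the pair $(X^x,X^y)$ is a copy of the pair chain.

For finite $A\subset S$ let $A_t=\{X^x_t:x\in A\}$ and $\hat\mu(A)=\mu(\eta\equiv1\text{ on }A)$. The standard duality relation ([8, Lemma 2.1], whose proof needs only the assumptions on the rates made above) gives
$$\widehat{\nu_fT_t}(A)=\Phi^A_t(f):=\mathbb E\prod_{z\in A_t}f(z).\tag{1}$$
The function $\Phi_t^A$ is continuous on $[0,1]^S$.

Fix $t$ and a bounded real function $f$, and put $g_r=P_{t-r}f$. Along a $q$-chain, $g_r(X_r)$ is a martingale, and
$$\int_0^t\sum_{u,v}p_r(x,u)q(u,v)\big(g_r(v)-g_r(u)\big)^2dr=\operatorname{Var}_x f(X_t).\tag{2}$$

Let $G_n$ be the generator of $n$ dual paths. At distinct points $x_1,\dots,x_n$, it differs from the independent generator only in that a swap replaces two stirring jumps. Hence
$$(\partial_r+G_n)\prod_ig_r(x_i)=-\sum_{i<j}q_e(x_i,x_j)\big(g_r(x_i)-g_r(x_j)\big)^2\prod_{l\ne i,j}g_r(x_l).\tag{3}$$
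For the pair chain, the same identity with $n=2$ holds on all of $S^2$. So $g_r(X_r)g_r(Y_r)$ is a supermartingale, and
$$\mathsf Q^{x,y}[f(X_t)f(Y_t)]\le P_tf(x)\,P_tf(y).\tag{4}$$
This is a version of Liggett's comparison inequality [9, Proposition VIII.1.7]. See [5] for its use in convergence estimates for exclusion.

Put $\pi_t=p_t(x,\cdot)+p_t(y,\cdot)$. For $u\ne v$,
$$\mathbb P(X^x_t=u,\,X^y_t=v)\le\mathsf Q^{x,y}(Z_t=(u,v))\le\pi_t(u)\pi_t(v).\tag{5}$$
The second inequality is trivial if its right side vanishes. Otherwise apply (4) to $f=1_u/\pi_t(u)+1_v/\pi_t(v)$. Since $P_tf(x)+P_tf(y)=2$, the right side of (4) is at most $1$.

**Lemma 4.** *Start from $n$ distinct sites. The law of the dual paths restricted to the event that no two interact has the same null sets as the law of independent $q$-chains restricted to the event that no two meet.*

*Proof.* Consider the labelled process in which all jumps onto occupied sites are suppressed. With respect to its law, the two restricted laws have densities $\exp(-\int_0^\infty c_1\,dt)$ and $\exp(-\int_0^\infty c_2\,dt)$, where
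$$c_m=\sum_{i<j}\big[m\,q_e(x_i,x_j)+\bar q_v(x_i,x_j)\big].$$
The claim follows from $c_1\le c_2\le2c_1$. ∎

### Atoms

Since the rates are bounded, $P_t$ is a Poisson mixture of powers of a stochastic matrix. Comparing the Poisson weights gives
$$\|P_{t+s}-P_t\|_{\infty\to\infty}\to0\qquad(t\to\infty,\ s\text{ fixed}).\tag{6}$$

We use Blackwell's decomposition [4]. For a shift-invariant path event $B$, the function $\phi_B(x)=\mathsf P^x(B)$ is harmonic, and $\phi_B(X_t)\to1_B$ almost surely. Give the shift-invariant $\sigma$-field a mixture of all the $\mathsf P^x$ with positive weights. Path space then splits into at most countably many disjoint *atoms* and a nonatomic part $N$. For each $y$ and $\varepsilon>0$, the set $N$ has a finite invariant partition $(B_j)$ with $\phi_{B_j}(y)\le\varepsilon$.

For $\alpha\in\mathcal H$ we have $\alpha(x)=\mathsf E^x\alpha_\infty$. On an atom $a$, the variable $\alpha_\infty$ is almost surely a constant, denoted $\alpha(a)$.

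**Lemma 5.** *Let $a$ be an atom and $S_a=\{\phi_a>0\}$. For $x,y\in S_a$,*
$$\big\|\mathsf P^x(X_t\in\cdot\mid a)-\mathsf P^y(X_t\in\cdot\mid a)\big\|_{TV}\to0 .$$
*The probability that two independent chains conditioned on $a$ eventually stay apart is identically $0$ or identically $1$ on $S_a^2$.*

*Proof.* Let $t_n\to\infty$ and $0\le f_n\le1$. By (6), every pointwise subsequential limit of $P_{t_n}(f_n\phi_a)$ is harmonic. It lies between $0$ and $\phi_a$, so it is a multiple of $\phi_a$, because $a$ is an atom. Since $\mathsf E^x[f_n(X_{t_n})\mid a]=P_{t_n}(f_n\phi_a)(x)/\phi_a(x)$, the first claim follows.

The first claim implies that bounded harmonic functions of the product of two conditioned chains are constant. Lévy's zero-one law gives the second claim. ∎

## 3. One lineage or arbitrarily many

In Sections 3–5 we assume that there is no isolated stirring class.

For an atom $a$, let $k(a)$ be the supremum of all $n$ such that, from some $n$ distinct sites, with positive probability all the dual paths belong to $a$ and no two coalesce. Call $a$ **coalescent** if $k(a)=1$. Let $C$ be the union of the coalescent atoms.

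The next lemma is in the spirit of Jeulin's lemma [6]. For a set of times, $|\cdot|$ denotes Lebesgue measure.

**Lemma 6.** *Let $X$ be a countable-state Markov chain with bounded rates, and let $O_u=\{t:X_t=u\}$. Take countably many nonabsorbing states $u_j$ (repetitions allowed), numbers $b_j>0$, and deterministic Borel sets $\Gamma_j\subset[0,\infty)$. Almost surely,*
$$\sum_jb_j|O_{u_j}\triangle\Gamma_j|<\infty\quad\Longrightarrow\quad\sum_jb_j|O_{u_j}|<\infty .$$

*Proof.* Put $D_j=|O_{u_j}\triangle\Gamma_j|$ and $\ell_j=|\Gamma_j|$. We may assume that $F=\{\sum b_jD_j\le K\}$ has probability $p>0$ for some $K$. It suffices to prove $\sum b_j\ell_j<\infty$.

Suppose $\ell_j=\infty$. Write $u=u_j$, and choose $z\neq u$ to which $u$ can jump. With probability $p^2$, two independent copies of $X$ both lie in $F$. The product chain then spends infinite time at $(u,u)$ and finite time at $(u,z)$, which has probability zero. So every $\ell_j$ is finite.

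The law of $|O_u|$ is a mixture of masses at $0$ and $\infty$ and an exponential law. Its density at $s\in(0,\infty)$ is therefore at most $1/(es)$. Consequently, for $0<\theta\le1/2$,
$$\Pr(D_j<\theta\ell_j)\le2\theta .$$
Taking $\theta=p/4$ gives $E[D_j;F]\ge p^2\ell_j/8$. Summing over $j$ gives $\sum b_j\ell_j\le8K/p$. ∎

**Proposition 7.** *For every atom $a$, $k(a)\in\{1,\infty\}$.*

*Proof.* Suppose $2\le k=k(a)<\infty$. Choose $k$ dual paths $X^1,\dots,X^k$ for which the event $G$, that all belong to $a$ and no two coalesce, has positive probability. Let $A_t$ be their set of positions. By Lévy's law, almost surely on $G$,
$$\phi_a(X^i_t)\to1,\qquad h(X^i_t,X^j_t)\to0\quad(i\ne j).\tag{7}$$
By the maximality of $k$, any $k+1$ distinct sites satisfy
$$\sum_i(1-\phi_a(z_i))+\sum_{i<j}h(z_i,z_j)\ge1.\tag{8}$$

*Step 1: late swaps and late moves use different edges.* On $G$, every transition is a swap or a *move* of one particle to a vacant site. Let
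$$\mathcal B=\{\{u,v\}:h(u,v)<1/2\}.$$
By (7), all sufficiently late swaps are across $\mathcal B$. If a particle moves from $u$ to $v$ at a late time $t$, apply (8) to $A_{t-}\cup A_t$. By (7), every term other than $h(u,v)$ is small. So no sufficiently late move is across $\mathcal B$.

*Step 2: almost surely on $G$ there are finitely many swaps.* Suppose not. By Step 1 and the Markov property, from some $k$ sites the following event $G'$ has positive probability: there is no coalescence, there are infinitely many swaps, all swaps are across $\mathcal B$, and no move is across $\mathcal B$.

Put $b(u,v)=q_e(u,v)1_{\{u,v\}\in\mathcal B}$ and $b(u)=\sum_vb(u,v)$. Delete all stirring marks on $\mathcal B$. Let $\tilde X^i$ be the resulting dual paths and $\tilde A_t$ their set of positions. On $G'$, induction over the marks that affect the particles shows that $\tilde A_t=A_t$ for all $t$, and that the $\tilde X^i$ never interact.

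On $G'$, no deleted mark has exactly one endpoint in the current set $\tilde A_t$, while infinitely many have both endpoints there. The deleted marks are independent of $\tilde X$, so given $\tilde X$ both counts are Poisson. Hence, with positive probability, the $\tilde X^i$ never interact and
$$\sum_{u,v}b(u,v)\int_0^\infty\big|1_{\tilde A_t}(u)-1_{\tilde A_t}(v)\big|\,dt<\infty,\tag{9}$$
$$\sum_i\sum_ub(u)|O^i_u|=\infty,\qquad\text{where }O_u^i=\{t:\tilde X^i_t=u\}.\tag{10}$$
Apply Lemma 4 to the rates $(q_e-b,q_v)$. We may then take the $\tilde X^i$ to be *independent* chains with rates $\tilde q=q-b$, which with positive probability never meet and satisfy (9) and (10). We work on this event.

Fix $i$ and condition on the other paths, whose set of positions we call $B_t$. Let $\Gamma_{uv}=\{t:v\in B_t,\ u\notin B_t\}$. At each time in $O^i_u\triangle\Gamma_{uv}$, exactly one of $u,v$ is in $\tilde A_t$. So (9) and Lemma 6 give, almost surely,
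$$\sum_{u\text{ not }\tilde q\text{-absorbing}}b(u)|O^i_u|<\infty\qquad\text{for every }i.\tag{11}$$

Let $F_0$ be the set of $\tilde q$-absorbing states visited by the particles, so that $|F_0|\le k$. By (10) and (11), some $u_0\in F_0$ has $b(u_0)>0$.

Suppose $u\in F_0$ and $b(u,v)>0$. By (9), $v$ is vacant for only a finite total time, so $|O^j_v|=\infty$ for some $j$. Since $b(v)>0$, (11) forces $v\in F_0$.

Thus the $b$-connected component of $u_0$ is finite, has at least two sites, and consists of $\tilde q$-absorbing states. It is an isolated stirring class, a contradiction.

*Step 3: conclusion.* By Step 2 and the Markov property, some two dual paths belong to $a$ and never interact, with positive probability. By Lemmas 4 and 5, two independent chains conditioned on $a$ almost surely stay apart from some time on. The same is then true of $k+1$ such chains.

By the Markov property, from some $k+1$ distinct sites, independent chains all belong to $a$ and never meet, with positive probability. Lemma 4 gives $k(a)\ge k+1$, a contradiction. ∎

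**Lemma 8.** *If the atom $a$ is not coalescent, then for every $x$,*
$$\sup_u\mathsf P^x(X_t=u,\ X\in a)\le\sup_u\mathsf E^x[h(u,X_t);X\in a]\to0.\tag{12}$$
*For independent $q$-chains $X,X'$ started at any $x,y$,*
$$\mathsf E[h(X_t,X'_t);X\notin C]\to0.\tag{13}$$

*Proof.* Fix $n$. By Proposition 7 and the argument for (7), there are sites $z_1,\dots,z_n$ with $\phi_a(z_i)\ge1/2$ and $\sum_{i<j}h(z_i,z_j)\le1$.

For arbitrary sites $u,w_1,\dots,w_n$, Bonferroni's inequality gives
$$\sum_ih(u,w_i)\le1+\sum_{i<j}h(w_i,w_j).$$
Substitute $w_i=X_t^{z_i}$ and take expectations. Since $h$ is harmonic for a pair of dual paths, we obtain $\sum_i\mathsf E^{z_i}h(u,X_t)\le2$ for all $u$ and $t$. By Lemma 5, for $x\in S_a$,
$$\limsup_t\,\sup_u\mathsf E^x[h(u,X_t)\mid a]\le4/n .$$
This proves (12), which is trivial for $x\notin S_a$.

By conditioning on $X'_t$ and using dominated convergence over the atoms, (12) handles the atomic part of (13). For the rest, partition $N$ into invariant sets $B_j$ with $\phi_{B_j}(y)\le\varepsilon$. Coalescing paths belong to the same invariant events, so
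$$h(u,v)\le1-|\phi_{B_j}(u)-\phi_{B_j}(v)|.$$
Hence $h(X_t,X'_t)\to0$ almost surely on $\{X\in B_j,\,X'\notin B_j\}$. The remaining events have total probability $\sum_j\phi_{B_j}(x)\phi_{B_j}(y)\le\varepsilon$. ∎

**Lemma 9.** *$\mathcal H^*=\{\alpha\in\mathcal H:\alpha(a)\in\{0,1\}\text{ for every coalescent atom }a\}$. This set is compact.*

*Proof.* Let $a$ be coalescent. Under $\mathsf Q^{x,y}$, on $\{X,Y\in a\}$ the coordinates almost surely meet. By the Markov property they do so after every integer time, so $\mathcal E$ occurs. The event $\{X,Y\in a\}$ has positive $\mathsf Q^{z,z}$-probability whenever $\phi_a(z)>1/2$. This proves the inclusion $\subset$.

For the converse, give independent fair signs to the coalescence classes of $S$. This defines a random function $\zeta:S\to\{\pm1\}$ with $E[\zeta(u)\zeta(v)]=h(u,v)$. Averaging (4) over $f=\zeta$ gives
$$\mathsf Q^{x,y}(\mathcal E)\le\mathsf Q^{x,y}[h(Z_t)]\le\mathsf E\,h(X_t,X'_t).$$
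By (13), $\mathsf Q^{x,y}(\mathcal E)\le\phi_C(x)$ for all $x,y$. Evaluating this at $Z_t$ and letting $t\to\infty$ shows that $\mathcal E\subset\{X\in C\}$ almost surely. This proves $\supset$.

Finally, $|\alpha(a)-\alpha(z)|\le1-\phi_a(z)$ and $\sup\phi_a=1$. So $\alpha\mapsto\alpha(a)$ is continuous, and $\mathcal H^*$ is closed in the compact set $\mathcal H$. ∎

## 4. Late swaps are negligible

For $f:S\to[0,1]$, $s\le t$ and $g_r=P_{t-r}f$, define
$$V^{xy}_{s,t}(f)=\sum_{r}\big(g_r(X^x_r)-g_r(X^y_r)\big)^2,$$
where the sum is over the swap times of $X^x$ and $X^y$ in $(s,t]$.

**Proposition 10.** *For $x\neq y$,*
$$\lim_{s\to\infty}\ \sup_{t\ge s}\ \sup_{f:S\to[0,1]}\mathbb EV^{xy}_{s,t}(f)=0 .$$

*Proof.* Write $X,Y,V$ for $X^x,X^y,V^{xy}_{s,t}(f)$. Let $\Sigma$ be the event that there are infinitely many swaps. On $\Sigma$ the paths never coalesce.

We first show that almost surely on $\Sigma$, $X$ belongs to a non-coalescent atom. Let $B$ be invariant. The processes $\phi_B(X_t)$ and $\phi_B(Y_t)$ converge, and on $\Sigma$ they exchange values at arbitrarily large times. So $1_B(X)=1_B(Y)$ on $\Sigma$. Applying (4) to $\phi_B$ and letting $t\to\infty$ gives
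$$\mathbb P(\Sigma,\,X\in B)\le\phi_B(x)\phi_B(y).$$
Summing over a fine partition of $N$ shows that $\mathbb P(\Sigma,\,X\in N)=0$. Thus on $\Sigma$ both paths belong to one atom, and this atom cannot be coalescent.

By (12) and dominated convergence over the atoms,
$$\theta_r:=\sup_u\mathbb P(X_r=u,\ \Sigma)\to0 .$$
Let $m_r(u,v)=\mathbb P(X_r=u,\,Y_r=v,\,\Sigma)$. For $u\ne v$, (5) gives
$$m_r(u,v)\le\min\{\theta_r,\pi_r(u)\pi_r(v)\}\le\sqrt{\theta_r}\,\frac{\pi_r(u)+\pi_r(v)}2.\tag{14}$$

The probability of $\Sigma$ is symmetric in the two starting points, so it is unchanged by a swap. The strong Markov property at swap times and the compensation formula therefore give
$$\mathbb E[V;\Sigma]=\int_s^t\sum_{u,v}m_r(u,v)\,q_e(u,v)\big(g_r(u)-g_r(v)\big)^2dr .$$
Now use (14), the symmetry of $q_e$, the bound $q_e\le q$, and (2) from both $x$ and $y$. Each variance in (2) is at most $1/4$, so
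$$\mathbb E[V;\Sigma]\le\tfrac12\sup_{r\ge s}\sqrt{\theta_r}.$$

It remains to treat $\Sigma^c$. The variable $V$ is at most the quadratic variation of the $[0,1]$-valued martingale $g_r(X_r)$. By the Burkholder–Davis–Gundy inequality, $\|V\|_2\le K$ for a universal constant $K$. Hence
$$\mathbb E[V;\Sigma^c]\le K\,\mathbb P(\Sigma^c,\ \text{a swap occurs after }s)^{1/2}.$$
Both bounds are independent of $t$ and $f$, and tend to $0$ as $s\to\infty$. ∎

**Proposition 11.** *For every finite $A\subset S$,*
$$\varepsilon_A(s):=\sup_{t\ge s}\ \sup_{f:S\to[0,1]}\big|\Phi^A_t(f)-\Phi^A_s(P_{t-s}f)\big|\to0\qquad(s\to\infty).$$

*Proof.* Let $\tau$ be the first coalescence time among the paths from $A$. Apply Dynkin's formula with (3) up to time $t\wedge\tau$. The stopped product lies in $[0,1]$, and equals $\prod_{z\in A_t}f(z)$ on $\{\tau>t\}$. The expected integral of the $(x,y)$ term of (3) is at most $\mathbb EV^{xy}_{0,t}(f)$ in absolute value. Hence
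$$\Big|\Phi^A_t(f)-\prod_{x\in A}P_tf(x)\Big|\le\sum_{\{x,y\}\subset A}\big[h(x,y)+\mathbb EV^{xy}_{0,t}(f)\big],$$
where the sum is over two-element subsets.

Apply this to the set $A_s$ and the time $t-s$, and take expectations. Every two-element subset of $A_s$ is the image of a two-element subset of $A$. The Markov property therefore gives
$$\big|\Phi^A_t(f)-\Phi^A_s(P_{t-s}f)\big|\le\sum_{\{x,y\}\subset A}\big[\mathbb P(s<\tau_{xy}<\infty)+\mathbb EV^{xy}_{s,t}(f)\big].$$
Proposition 10 completes the proof. ∎

## 5. Proof of Theorem 1

**(a)** Each $\alpha(X^x_t)$ converges, and the partition of $A$ by coalescence eventually stabilizes. By (1), $\mu_\alpha$ exists and
$$\hat\mu_\alpha(A)=\mathbb E\prod_{\ell}\alpha_\infty(\ell),\tag{15}$$
where $\ell$ runs over one path from each coalescence class of $A$. This measure has density $\alpha$. It is invariant because the process is Feller.

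Proposition 11 gives
$$|\hat\mu_\alpha(A)-\Phi_s^A(\alpha)|\le\varepsilon_A(s)\qquad(\alpha\in\mathcal H).\tag{16}$$
So $\hat\mu_\alpha(A)$ is a uniform limit of continuous functions of $\alpha$.

**(b)** By (6) and the continuity of $f\mapsto P_sf(x)$, the law $\gamma$ is carried by $\mathcal H$. Also by (6), the law of $P_{t_n-s}\eta$ converges to $\gamma$ for each fixed $s$. Since $\widehat{\mu T_t}(A)=\int\Phi^A_t(\eta)\,\mu(d\eta)$, Proposition 11 and (16) give
$$\limsup_n\Big|\widehat{\mu T_{t_n}}(A)-\int\hat\mu_\alpha(A)\,\gamma(d\alpha)\Big|\le2\varepsilon_A(s).$$
Let $s\to\infty$. The same argument shows that, for $f:S\to[0,1]$,
$$P_tf\to\alpha\text{ pointwise}\quad\Longrightarrow\quad\nu_fT_t\to\mu_\alpha.\tag{17}$$

**(c)** *Existence.* Let $\mu$ be invariant. By compactness and (b), it is a mixture of measures $\mu_\alpha$ with $\alpha\in\mathcal H$.

Given $\alpha\in\mathcal H$, take independent uniform variables $U_a$ on $[0,1]$, indexed by the coalescent atoms. Put $\xi_a=1_{\{U_a<\alpha(a)\}}$ and
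$$\alpha^*(x)=\mathsf E^x[\alpha_\infty;X\notin C]+\sum_{a\text{ coalescent}}\xi_a\phi_a(x).$$
By Lemma 9, $\alpha^*\in\mathcal H^*$. In (15), each coalescent atom almost surely contains at most one of the paths $\ell$. Averaging over the $\xi_a$ therefore gives $E\mu_{\alpha^*}=\mu_\alpha$. The construction is measurable in $\alpha$, so $\mu$ is a mixture over $\mathcal H^*$.

*Uniqueness.* We claim that for $\alpha\in\mathcal H^*$ and every $x$,
$$\int\big(P_t\eta(x)-\alpha(x)\big)^2\,\mu_\alpha(d\eta)\to0.\tag{18}$$

Let $c(u,v)$ be the covariance of $\eta(u)$ and $\eta(v)$ under $\mu_\alpha$. Put $\psi=\alpha(1-\alpha)$ and $\tau=\tau_{uv}$. By (15),
$$\hat\mu_\alpha(\{u,v\})=\mathbb E[\alpha_\infty(X^u)\alpha_\infty(X^v);\tau=\infty]+\mathbb E[\alpha(X^u_\tau);\tau<\infty].$$
By (3), the process $\alpha(X^u_t)\alpha(X^v_t)$ stopped at $\tau$ is a supermartingale, so
$$\alpha(u)\alpha(v)\ge\mathbb E[\alpha_\infty(X^u)\alpha_\infty(X^v);\tau=\infty]+\mathbb E[\alpha(X^u_\tau)^2;\tau<\infty].$$
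Subtracting, and using that $\psi$ is superharmonic, we get
$$c(u,v)\le\mathbb E[\psi(X^u_\tau);\tau<\infty]\le\min\{\psi(u),h(u,v)\}.$$

For independent chains $X,X'$ from $x$, the left side of (18) equals $\mathsf E\,c(X_t,X'_t)$. It is therefore at most
$$\mathsf E[\psi(X_t);X\in C]+\mathsf E[h(X_t,X'_t);X\notin C].$$
The first term tends to $0$ by Lemma 9, and the second by (13). This proves (18).

If $\mu=\int\mu_\alpha\,\gamma(d\alpha)$ with $\gamma(\mathcal H^*)=1$, then by (18) the law of $P_t\eta$ under $\mu$ converges to $\gamma$. So $\mu$ determines $\gamma$. We have obtained an affine bijection from the probability measures on $\mathcal H^*$ onto the invariant measures. The extreme points correspond to the point masses.

**(d)** Sufficiency follows from (b). Conversely, suppose $\mu T_t\to\mu_\alpha$. Duality gives $P_{s+t}\eta(x)=E^\eta[P_s\eta_t(x)]$. By Jensen's inequality,
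$$\int\big(P_{s+t}\eta(x)-\alpha(x)\big)^2d\mu\le\int\big(P_s\eta(x)-\alpha(x)\big)^2d(\mu T_t).$$
The integrand on the right is continuous. Let $t\to\infty$, then let $s\to\infty$ and use (18). ∎

**Example.** Suppose $q$ is irreducible, $|S|\ge2$, and for some $x$,
$$\int_0^\infty\sum_{u,v}q_v(u,v)\,p_t(x,u)\,p_t(x,v)\,dt<\infty.\tag{19}$$
By (5) and the bound $p_t(y,\cdot)\le K_y\,p_{t+1}(x,\cdot)$, the event $\mathcal E$ is null. So the extremal measures are all the $\mu_\alpha$, $\alpha\in\mathcal H$.

This covers an example singled out as unresolved in [8]: irreducible translation-invariant stirring on $\mathbb Z^2$, with finitely many nonzero, possibly asymmetric, voter rates. If the $q$-chain is transient, (19) is immediate. If it is recurrent, let $m$ be its invariant measure, $F$ the set of endpoints of the voter edges, and $\sigma_F$ the hitting time of $F$. The last-exit decomposition and the symmetry of the other rates give $m(y)=\mathsf E^ym(X_{\sigma_F})$. So $m$ is bounded above and away from zero. Nash's inequality on $\mathbb Z^2$, applied to $P_t$ and its adjoint in $L^2(m)$, then gives $p_t\le K/t$, and (19) follows.

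## 6. Proof of Theorem 2

Adjoin two absorbing sites $\partial_0,\partial_1$, with $q_v(x,\partial_0)=\delta(x)$ and $q_v(x,\partial_1)=\beta(x)$. The noisy process is the voter-exclusion process on the enlarged set, restricted to configurations with $\eta(\partial_i)=i$. Its invariant measures form a face of those of the enlarged system.

The enlarged system has no isolated stirring class. Mark its objects with a bar. By Theorem 1, the extremal invariant measures of the noisy process are the $\bar\mu_\rho$ with $\rho\in\bar{\mathcal H}^*$ and $\rho(\partial_i)=i$. It remains to translate this statement.

Put $w=\exp(-\int_0^\infty\kappa(X_t)\,dt)$, so that $\Lambda=\{w>0\}$. On the event of no absorption, the enlarged chain has density $w$ with respect to the original chain. Extend $\alpha\in\mathcal H$ by $\alpha(\partial_i)=i$. Then
$$\bar P_t\alpha(x)\to\bar\alpha(x):=\bar{\mathsf P}^x(\text{absorption at }\partial_1)+\mathsf E^x[w\,\alpha_\infty].$$
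By (17), $\mu'_\alpha$ exists and equals $\bar\mu_{\bar\alpha}$.

We have $|\bar\alpha(x)-\alpha(x)|\le1-\mathsf E^xw$. Also $\mathsf E^{X_t}w\to1_\Lambda$ almost surely, by dominated convergence for conditional expectations. Hence $\bar\alpha(X_t)\to\alpha_\infty$ on $\Lambda$. So $\bar\alpha$ and $\alpha_\infty1_\Lambda$ determine each other. This proves the criterion for two limits to agree.

If the enlarged pair chain meets at arbitrarily large times, then either both coordinates are absorbed or neither is. In the first case, the limit of $\bar\alpha$ is automatically $0$ or $1$. On the event that neither is absorbed, the law has density $w(X)w(Y)$ with respect to $\mathsf Q^{x,y}$. Moreover $1_\Lambda(X)=1_\Lambda(Y)$ almost surely on $\mathcal E$, as one sees from the limits of $\phi_\Lambda$. Therefore
$$\bar\alpha\in\bar{\mathcal H}^*\iff\alpha_\infty(X)\in\{0,1\}\text{ a.s. on }\mathcal E\cap\{X\in\Lambda\}.\tag{20}$$
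In particular, $\mu'_\alpha$ is extremal for every $\alpha\in\mathcal H^*$.

Conversely, let $\rho\in\bar{\mathcal H}^*$ with $\rho(\partial_i)=i$. Since $w>0$ on $\Lambda$, $\rho(X_t)$ converges almost surely on $\Lambda$. Define $\alpha(x)=\mathsf E^x[\lim_t\rho(X_t);\Lambda]$. Then $\bar\alpha=\rho$, and $\alpha_\infty=0$ off $\Lambda$. By (20), $\alpha\in\mathcal H^*$.

Finally, the expression in the last display of Theorem 2 is $\bar P_t\eta(x)-\bar P_t\alpha(x)$. So the domains of attraction follow from Theorem 1(d). ∎

## 7. Proof of Theorem 3

Until coalescence, the unordered dual pair is the exclusion process $E_t$ killed at rate $\bar q_v$. Hence
$$1-h(x,y)=E^{x,y}\exp\Big(-\int_0^\infty\bar q_v(E_t)\,dt\Big)\le\Pr{}^{x,y}(\hat{\mathcal E}^c).\tag{21}$$

### Part (a)

Take $q_e=0$. Let $S$ be the disjoint union of $\mathbb Z^3$, with origin $o$, and the *rooms* $R_n=\{(n,i):0\le i\le n\}$, $n\ge1$. The nonzero rates $q=q_v$ are as follows.

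| Jump | Rate |
|---|---|
| $(n,i)\to(n,i+1)$, for $i<n$ | $1$ |
| $(n,n)\to o$ (a *leak*) | $1$ |
| $(n,i)\to(n,0)$, for $i\ge1$ | $7$ |
| $(n,0)\to(n+1,0)$ and $(n,0)\to(n+1,1)$ | $4^{-n}$ each |
| nearest-neighbour jumps in $\mathbb Z^3$, and $o\to(1,0)$ | $1$ each |

The chain is irreducible, and all total jump rates lie in $[1,8]$. The idea is that a lone particle rarely leaks, but a second particle at $(n,0)$ blocks its returns and makes a leak likely. Below, $c$ and $K$ denote positive constants independent of $n$.

*The measure $\mu_{1/2}$ is not extremal.* From $(n,1)$, the chain leaks before reaching $(n,0)$ with probability $8^{-n}$. So from $(n,0)$ or $(n,1)$, it leaves $R_n$ by a leak with probability at most $8^{-n}+2^{-n-1}\le2^{-n}$. From any site of any room, it therefore never leaks with probability at least $\frac78\prod_{n\ge1}(1-2^{-n})>0$.

Start at $x=(1,0)$, and let $\sigma_n$ be the exit time from $R_1\cup\dots\cup R_n$. Before $\sigma_n$, the mean time spent at $(j,0)$ is at most $4^j/2$. Excursions from $(j,0)$ within $R_j$ start at rate $1$ and have mean length at most $1/7$. Hence $\mathsf E^x\sigma_n\le K4^n$.

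With probability at least $c$, the chain reaches $(n,0)$ before $\sigma_n$. Its total time there before $\sigma_n$ is then exponential with rate at most $3\cdot4^{-n}$. By Markov's inequality for $\sigma_n$, for a large constant $K'$,
$$\int_0^{K'4^n}p_t\big(x,(n,0)\big)\,dt\ge c\,4^n .$$
So there are $t_n\to\infty$ with $\inf_np_{t_n}(x,(n,0))>0$. Since $q_e=0$, the coordinates of $Z$ are independent, and reverse Fatou gives $\mathsf Q^{x,x}(\mathcal E)>0$. Thus the constant $1/2$ is not in $\mathcal H^*$, and $\mu_{1/2}$ is not extremal.

*The event $\hat{\mathcal E}$ is null.* Let $D$ be the set of exclusion states in which a particle is in $\mathbb Z^3$, or both particles are in the same room. We claim that
$$\inf_{(x,y)\in D}\Pr{}^{x,y}(\hat{\mathcal E}^c)>0.\tag{22}$$

Suppose first that a particle is in $\mathbb Z^3$. Then two independent chains never meet with probability at least $c$. Indeed, a particle in a room never leaks with probability at least $c$. Particles in $\mathbb Z^3$ can move far from $o$ and from each other in a bounded number of steps, after which we use the transience of simple random walk and of the difference of two such walks. Now (21) gives the required bound.

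Suppose next that both particles are in $R_n$. Divide the jumps of $E$ into blocks of $n+1$, and stop at the first departure from the room. The total rate of permitted jumps is at least $1$. So, given the past, a block ends in a departure to $R_{n+1}$ with probability at most $2(n+1)4^{-n}$.

On the other hand, a block ends in a leak with probability at least $\frac78\,3^{-n}$. If $(n,0)$ is vacant, the next jump fills it with probability at least $7/8$. While it is occupied, each jump is an advance or leak of the other particle with probability at least $1/3$, and at most $n$ such jumps are needed.

Since $(n+1)(3/4)^n$ is bounded, the first departure is a leak with probability at least $c$. This reduces to the first case and proves (22).

By (22) and Lévy's law, almost surely on $\hat{\mathcal E}$ the process eventually stays outside $D$. Outside $D$, the only jump that can be blocked is from $(n,0)$ to an occupied site $(n+1,j)$ with $j\in\{0,1\}$. The jump to $(n+1,1-j)$ has the same rate, is permitted, and enters $D$. So on $\hat{\mathcal E}$ the integrated rate of entering $D$ is infinite, and $D$ is almost surely entered infinitely often. Hence $\hat{\mathcal E}$ is null.

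The conjecture would therefore make every $\mu_\alpha$ extremal, however $X$ is coupled with $E$. This is false for $\alpha\equiv1/2$.

### Part (b)

There is a single atom. If it is coalescent, then $h\equiv1$, and $\hat{\mathcal E}$ is almost sure by the equality in (21). Theorem 1 and Lemma 9 give the two consensus states.

Otherwise all the $\mu_\rho$ are extremal, and we must show that $\hat{\mathcal E}$ is null. Label $E_t=(X_t,Y_t)$ so that the labels are exchanged when $X$ attempts to jump onto $Y$. Then $X$ is a $q$-chain.

For bounded $f$ and $g_r=P_{t-r}f$, consider $(g_r(X_r)-g_r(Y_r))^2$. For independent chains, its drift is the sum of the quadratic variation rates of $g_r(X_r)$ and $g_r(Y_r)$. Exclusion removes the jumps onto the diagonal, where the function vanishes, and this can only increase the drift. By (2),
$$E^{x,y}\big(f(X_t)-f(Y_t)\big)^2\ge\operatorname{Var}_xf(X_t).$$
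Average over $f=\zeta$ as in Lemma 9. With $X',X''$ independent chains from $x$, (13) gives
$$2E^{x,y}[1-h(E_t)]\ge1-\mathsf E\,h(X'_t,X''_t)\to1 .$$
By (21) and the Markov property, $\Pr^{x,y}(\hat{\mathcal E}^c)\ge1/2$ for all $x\neq y$. Lévy's law shows that $\hat{\mathcal E}$ is null. ∎

## References

1. J. Astoquillca, *On the stationary measures of two variants of the voter model*, arXiv:2409.16064.
2. J. Astoquillca, A. González Casanova and R. S. dos Santos, *The broadcast voter model: Stationary measures*, arXiv:2610.04530.
3. J. Astoquillca, F. Severo, R. Szabó and D. Valesin, *Percolation on the stationary distributions of the voter model with stirring*, arXiv:2412.09532.
4. D. Blackwell, *On transient Markov processes with a countable number of states and stationary transition probabilities*, Ann. Math. Statist. 26 (1955).
5. P. A. Ferrari, A. Galves and C. Landim, *Rate of convergence to equilibrium of symmetric simple exclusion processes*, arXiv:math/9912008.
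6. T. Jeulin, *Semi-martingales et grossissement d'une filtration*, Lecture Notes in Math. 833, Springer, 1980.
7. R. Holley and T. M. Liggett, *Ergodic theorems for weakly interacting infinite systems and the voter model*, Ann. Probab. 3 (1975).
8. P. Jung, *The noisy voter-exclusion process*, Stochastic Process. Appl. 115 (2005); arXiv:math/0310499. Numbering refers to the arXiv version.
9. T. M. Liggett, *Interacting Particle Systems*, Springer, 1985.
10. D. Schwartz, *Ergodic theorems for an infinite particle system with births and deaths*, Ann. Probab. 4 (1976).
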